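\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cost}{\text{cost}}
\newcommand{\opt}{\text{opt}}
\newcommand{\Menu}{\text{Menu}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\at}{\!:\!}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\allowdisplaybreaks

\title{\bf Beyond the Line, Deterministic Strategyproof Mechanisms\\ Can Locate Only One Facility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider the problem of placing $\ell$ facilities for strategic agents who are grouped into districts and are served by their nearest facility. On the real line, placing two facilities at the extreme reports is strategyproof, can be done in a distributed way, and has bounded distortion. We prove that nothing of the kind is possible in higher dimensions. For every $\ell \geq 2$ and $m \geq 2$, every deterministic strategyproof mechanism that places $\ell$ facilities in the Euclidean space $\mathbb{R}^m$ has infinite distortion, for every fixed population of at least $\ell+24m+7$ agents. This holds for the social cost, the max cost and their district-based combinations, and for centralized as well as distributed mechanisms. It does not assume anonymity, continuity or Pareto efficiency. The theorem extends to all smooth and strictly convex norms, to bounded regions such as the unit square, and to Riemannian manifolds such as the sphere. In each of these spaces, finite distortion is achievable for all populations if and only if there is a single facility.
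\end{abstract}

\section{Introduction}

A planner who must decide where to build public facilities needs to learn where people are, and people may lie in order to bring a facility closer. \citet{PT13} proposed to measure the price of preventing such lies by the best approximation that a \emph{strategyproof} mechanism can guarantee. A second source of inefficiency appears when the decision is \emph{distributed}, that is, when districts first choose representatives and the outcome is then selected among those \citep{FMV20,FV21}. The worst-case ratio between the cost of a mechanism and the optimal cost, known as its \emph{distortion}, accounts for both effects.

For one facility on the real line, the picture is complete. \citet{FKVZ23} determined the optimal distortion of deterministic distributed mechanisms for four objectives, with and without strategyproofness, and it is at most $3$ in all cases. They asked what happens in more general metric spaces and with more facilities. Most applications have both features: a city is two-dimensional, and it has more than one school.

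Before looking for tight bounds in this setting, one has to know whether the distortion is finite. This question is older than the distributed model. With one facility, a dictatorship has finite distortion in every metric space. With two facilities, finite distortion is achievable on the line \citep{PT13} and on the circle \citep{LSWZ10}, and \citet{LSWZ10} asked about other spaces. \citet{FT14} showed that it is not achievable on a star with three branches. This rules out a mechanism that works in all metric spaces, but it says nothing about the plane, which contains no isometric copy of a star. For the plane, \citet{Walsh20} showed that strategyproofness is incompatible with the combination of anonymity and Pareto efficiency. A mechanism of finite distortion need not have these properties; the one for the circle, for instance, has a dictator. To the best of our knowledge, the question has remained open in every Euclidean space of dimension at least $2$. We answer it in this paper.

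\subsection{Setting and results}

There are $n$ agents with positions in a metric space, and they are partitioned into districts. A deterministic mechanism maps the reported positions to at most $\ell$ facilities, which may be placed anywhere in the space. The cost of an agent is her distance from the nearest facility. We consider the four objectives of \citet{AFV22} and \citet{FKVZ23}: Sum, Max, Sum-of-Max and Max-of-Sum.

Our main result (Theorem~\ref{thm:main}) is that, in dimension $m \geq 2$, every deterministic strategyproof mechanism for $\ell \geq 2$ facilities and $n \geq \ell+24m+7$ agents has infinite distortion. The population is fixed in this statement, so no function of $n$, $\ell$ and $m$ bounds the distortion. The theorem applies to every metric space that, around at least one of its points, looks like an $m$-dimensional space with a smooth and strictly convex norm. This includes:
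\begin{itemize}
\item $\mathbb{R}^m$ with the Euclidean norm, or with the $L_p$ norm for any $1<p<\infty$;
\item every subset of such a space with nonempty interior, for example $[0,1]^m$;
\item every connected $m$-dimensional Riemannian manifold, for example the sphere.
\end{itemize}
Since the theorem holds for centralized mechanisms, it holds for distributed ones no matter how many representatives a district may choose. Table~\ref{tab:results} compares it with the published results for the line.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
 & $\ell=1$ & $\ell=2$ & $\ell\geq 3$ \\\hline
Line & finite$^\star$ & finite$^\star$ & $\infty$ if anonymous$^\dagger$ \\
Dimension $m \geq 2$ & finite (dictatorship) & $\infty$ (Section~\ref{sec:two}) & $\infty$ (Section~\ref{sec:general}) \\\hline
\end{tabular}
\caption{The best distortion of deterministic strategyproof mechanisms, for each of the four objectives. The entries marked with $\star$ follow from \citet{PT13}, and the one marked with $\dagger$ is due to \citet{FT14}.}
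\label{tab:results}
\end{table}

The impossibility for the star rests on a characterization of all two-facility mechanisms of finite distortion on the line. In higher dimensions, characterizations are difficult even for one facility, and our proof does not use any. We look instead at the \emph{menu} of a group of agents, which is the set of points where the group can obtain a facility. Let $S$ be a set of agents, and place all other agents at the origin. For $j \in S$, call the complement of the menu of $S\setminus\{j\}$ the \emph{hole of $j$}. The proof has three steps.
\begin{itemize}
\item If $S$ is gathered at a point in the hole of $j$, then $j$ alone can drag the facility of $S$ toward any nearest point of that menu other than the origin.
\item Two agents cannot drag the same facility in directions that form an obtuse angle. On the other hand, finite distortion means that holes contain no large balls. These two facts imply that the holes of at most $3m$ agents can have a common part of positive width that extends to infinity.
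\item A counting argument gives a set $S$ for which the holes of at least $n/8$ agents overlap near the origin. We show that all but one of these holes extend to infinity along a common ray. This is the only step that fails on the line.
\end{itemize}

\subsection{Related work}

The distortion of distributed mechanisms was introduced by \citet{FMV20}, and was studied for metric voting by \citet{AFV22} and \citet{AKNPS25}, and for a single facility on the line by \citet{FV21} and \citet{FKVZ23}. \citet{DKV26} and \citet{XLFV26} consider distributed mechanisms for several facilities on the line. In their models the feasible locations are constrained and an agent cares about all facilities, not only the nearest one.

For one facility in several dimensions, the structure of strategyproof rules was studied by \citet{KR84}, \citet{PSS93} and, for two agents, \citet{Lin20}. The coordinate-wise median has a constant approximation ratio for the social cost \citep{GJ25}, and \citet{Jia26a} recently showed that it is asymptotically optimal among deterministic strategyproof mechanisms in Euclidean spaces. For several facilities, randomization helps. The Proportional mechanism of \citet{LSWZ10} places two facilities with expected social cost at most $4$ times the optimum in any metric space, and \citet{MP26} improved this factor in Euclidean spaces. Our theorem thus shows that randomization is necessary for any finite guarantee in these spaces. Randomized mechanisms for more facilities on the line were given by \citet{FT16}, \citet{AMS26} and \citet{Jia26b}. \citet{CFLLW21} survey the area.

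Several of our tools come from earlier work. Menus are the option sets of \citet{BP90}, and their version for groups of agents at a common position (Lemma~\ref{lem:menu}) is due to \citet{LSWZ10}. \citet{FT14} analyzed holes in menus on the line, and introduced the ideas of treating two nearby agents as a single-facility problem and of sliding such a pair along the line. Section~\ref{sec:local} develops multidimensional versions of these ideas. Angle conditions like the one in Lemma~\ref{lem:local} are familiar from the study of two-agent rules; see \citet{Lin20}. The comparison of the holes of many different agents in Sections~\ref{sec:few} and~\ref{sec:many} is, as far as we know, new.

\section{Preliminaries}

Let $(X,\delta)$ be a metric space and $\ell \geq 1$ the number of facilities. An instance is a tuple $I=(N,\bx,D)$, where
\begin{itemize}
\item $N$ is a set of $n$ \emph{agents};
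\item $\bx=(x_i)_{i \in N} \in X^N$ is the \emph{profile} of their positions;
\item $D$ is a set of \emph{districts}, whose sets of agents $(N_d)_{d \in D}$ partition $N$.
\end{itemize}
We keep $N$ and $D$ fixed throughout. An \emph{outcome} is a nonempty set $W \subseteq X$ of at most $\ell$ facilities, and the cost of agent $i$ is $\delta(x_i,W)=\min_{w \in W}\delta(x_i,w)$. A \emph{mechanism} $M$ is an arbitrary function from profiles to outcomes. It is \emph{distributed} if it first chooses representative points for each district, using only the positions in that district, and then chooses the facilities among the representatives, using only the representatives.

\subsection{Social objectives and strategyproofness}

The Sum, Max, Sum-of-Max and Max-of-Sum costs of an outcome $W$ are, respectively,
\[
\sum_{i \in N}\delta(x_i,W), \qquad \max_{i \in N}\delta(x_i,W), \qquad \sum_{d \in D}\max_{i \in N_d}\delta(x_i,W), \qquad \max_{d \in D}\sum_{i \in N_d}\delta(x_i,W).
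\]
We write $\cost(W|\bx)$ for the objective under consideration. A mechanism $M$ is \emph{strategyproof} if $\delta(x_i,M(\bx)) \leq \delta(x_i,M(\bx_{-i},x_i'))$ for every profile $\bx$, agent $i$ and report $x_i' \in X$.

\subsection{Distortion of mechanisms}

The \emph{distortion} of $M$ is
\[
\sup_{\bx \in X^N}\frac{\cost(M(\bx)|\bx)}{\inf_W \cost(W|\bx)},
\]
where $0/0=1$ and a positive number divided by $0$ is infinite. Let $\opt(\bx)$ be the infimum of the Max cost over all outcomes. For $\rho \geq 1$, we say that $M$ is \emph{$\rho$-bounded} if
\[
\delta(x_i,M(\bx)) \leq \rho\cdot\opt(\bx) \qquad\text{for every profile $\bx$ and agent $i$.}
\]
Each of the four objectives lies between the Max cost and $n$ times the Max cost. Hence, for each of them, $M$ has finite distortion if and only if it is $\rho$-bounded for some $\rho$. The same is true of any other norm of the vector of individual costs. Note that $\rho$ may depend on $n$.

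\subsection{Useful observations}

We call a finite-dimensional normed space $V$ \emph{regular} if its norm is differentiable away from the origin and its unit sphere contains no line segment. For $u \neq 0$, let $J_u$ be the derivative of the norm at $u$, that is, the linear functional
\[
J_u(v)=\frac{d}{ds}\norm{u+sv}\,\Big|_{s=0}.
\]
For the Euclidean norm, $J_u(v)=\langle u,v\rangle/\norm{u}$, and the reader may keep this case in mind. We will use the following standard facts about a regular space, with $\delta(x,y)=\norm{x-y}$.
\begin{itemize}
\item[(N1)] $J_u$ is continuous in $u$, does not change when $u$ is multiplied by a positive number, and satisfies $J_{-u}=-J_u$. Also, $J_u(v) \leq \norm{v}$, with equality if and only if $v$ is a nonnegative multiple of $u$.
\item[(N2)] If $q$ is a nearest point of a closed set $K$ to a point $z \notin K$, then $q$ is the unique nearest point of $K$ to every point strictly between $q$ and $z$.
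\item[(N3)] If $K$ is nonempty and closed and $z \notin K$, then the one-sided derivative of $\delta(\cdot,K)$ at $z$ in direction $v$ exists, and equals the minimum of $J_{z-q}(v)$ over the nearest points $q$ of $K$ to $z$. This is a special case of the theorem of \citet{Danskin66}.
\end{itemize}

Let $f$ be a strategyproof and $\rho$-bounded mechanism for two facilities in $V$. Given a partition of $N$ into three nonempty \emph{blocks} $A$, $B$ and $C$, we write $f(A\at x,B\at y,C\at c)$ for the outcome when the agents of the three blocks report $x$, $y$ and $c$, respectively. The \emph{menu} of $A$, denoted by $\Menu(A \mid B\at y,C\at c)$, is the set of all points at which $f$ places a facility for some reports of the agents in $A$, when $B$ reports $y$ and $C$ reports $c$. In this definition the agents in $A$ may report different points.

\begin{lemma}\label{lem:menu}
Let $K=\Menu(A \mid B\at y,C\at c)$. For every $x \in V$,
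\[
\delta\big(x,f(A\at x,B\at y,C\at c)\big)=\delta(x,K) \leq \rho\cdot\min\{\norm{x-y},\norm{x-c},\norm{y-c}\}.
\]
In particular, $K$ is closed, it contains $y$ and $c$, and $x \in K$ if and only if $x \in f(A\at x,B\at y,C\at c)$.
\end{lemma}

\begin{proof}
Start from the profile in which all agents of $A$ report $x$, and change their reports one at a time to arbitrary points. The agent who moves is at $x$ before her move, so by strategyproofness the distance of $x$ from the outcome never decreases. This proves the equality. For the inequality, place one facility at the position of one of the two closest blocks and the other at the position of the remaining block; this shows that $\opt$ is at most the stated minimum. Finally, if $\delta(x,K)=0$, then $x \in f(A\at x,B\at y,C\at c) \subseteq K$. The remaining claims follow.
\end{proof}

\section{Two facilities in normed spaces}\label{sec:two}

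In this section, $V$ is a regular normed space of dimension $m \geq 2$, and $f$ is a strategyproof and $\rho$-bounded mechanism for two facilities and $n \geq 3$ agents in $V$. We will show that $n \leq 24m+8$.

\subsection{Two nearby blocks}\label{sec:local}

Fix any partition of $N$ into nonempty blocks $A$, $B$, $C$, and any position $c$ for $C$. We refer to $C$ as the \emph{remote} block, and set
\[
r(y)=\frac{\norm{y-c}}{8\rho}.
\]
The lemmas of this subsection hold for every such choice, and we will later apply them with the blocks in different roles. We first show that when $A$ and $B$ are close they share a facility, which in the Euclidean case lies in the ball that has their positions as a diameter.

\begin{lemma}\label{lem:local}
Let $y \neq c$ and $\norm{x-y} \leq r(y)$. Then one facility $g$ of $f(A\at x,B\at y,C\at c)$ is the unique nearest facility to both $x$ and $y$. It satisfies $\norm{x-g} \leq \norm{x-y}$ and $\norm{y-g} \leq \norm{x-y}$. Moreover, if $g \neq x$, then
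\begin{equation}\label{eq:angle}
J_{x-g}(y-g) \leq 0.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=\norm{y-c}$. By Lemma~\ref{lem:menu} applied to $C$, some facility is within distance $\rho\norm{x-y} \leq R/8$ of $c$, and thus at distance at least $3R/4$ from both $x$ and $y$. The menu of $A$ contains $y$ and the menu of $B$ contains $x$, so each of these two blocks has cost at most $\norm{x-y} \leq R/8$. Hence, both are served by the other facility $g$.

Inequality~\eqref{eq:angle} is trivial if $g=y$. Otherwise, let $B$ report $y_s=g+s(y-g)$ for some $s \in (0,1)$. By (N2), $g$ is the unique nearest point to $y_s$ in the menu of $B$, so $g$ is still a facility. By convexity of the norm, $\norm{x-y_s} \leq \norm{x-y}$, so there is again a facility within distance $R/8$ of $c$. Hence $A$ is still served by $g$. Since the menu of $A$ now contains $y_s$, we have
\[
\norm{x-g} \leq \norm{x-y_s}=\norm{(x-g)-s(y-g)}.
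\]
Taking the derivative at $s=0$ gives~\eqref{eq:angle}.
\end{proof}

As a consequence, the menu of one block is star-shaped around the position of the other.

\begin{lemma}\label{lem:star}
Let $y \neq c$ and $K=\Menu(A \mid B\at y,C\at c)$. If $q \in K$ and $\norm{q-y} \leq r(y)$, then $K$ contains the segment $[y,q]$.
\end{lemma}

\begin{proof}
For $t \in [0,1]$, let $h(t)=\delta(y+t(q-y),K)$. This function is continuous, and $h(0)=h(1)=0$. Consider any $t$ with $h(t)>0$, let $x=y+t(q-y)$, and let $g$ be given by Lemma~\ref{lem:local}, so that $h(t)=\norm{x-g}$. By~\eqref{eq:angle},
\[
t\cdot J_{x-g}(q-y)=J_{x-g}(x-y)=\norm{x-g}-J_{x-g}(y-g)>0.
\]
Hence $h(t-\varepsilon) \leq \norm{x-g-\varepsilon(q-y)}<h(t)$ for all small $\varepsilon>0$. Now suppose that $h(t_0)>0$, and let $t$ be the first point after $t_0$ with $h(t)=h(t_0)/2$. Then $h>h(t)$ on $[t_0,t)$, a contradiction.
\end{proof}

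Let $y \neq c$ and let $b$ be a unit vector. We say that \emph{$B$ holds $y$ against $A$ in direction $b$} if
\begin{equation}\label{eq:hold}
J_b(q-y) \leq 0 \quad\text{for every } q \in \Menu(A \mid B\at y,C\at c) \text{ with } \norm{q-y} \leq r(y).
\end{equation}
In words, when $B$ is at $y$, block $A$ cannot move their shared facility forward in direction $b$. The next lemma gives an equivalent view: when $A$ is slightly ahead of $y$, block $B$ can drag the facility back to $y$.

\begin{lemma}\label{lem:hold}
The following are equivalent:
\begin{itemize}
\item[(a)] $B$ holds $y$ against $A$ in direction $b$;
\item[(b)] $y \in f(A\at y+sb,B\at y,C\at c)$ for every $s \in (0,r(y)/2]$;
\item[(c)] $y \in f(A\at y+sb,B\at y,C\at c)$ for some $s \in (0,r(y)]$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a), and let $g$ be the facility that serves $A$ at $y+sb$. By Lemma~\ref{lem:local}, $g$ is within distance $s$ of both $y$ and $y+sb$. By~\eqref{eq:hold},
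\[
s \geq \norm{y+sb-g} \geq J_b(y+sb-g)=s-J_b(g-y) \geq s.
\]
The equality case of (N1) gives $y+sb-g=sb$, that is, $g=y$. So (a) implies (b), and clearly (b) implies (c).

Assume (c). Then $y$ is the shared facility of Lemma~\ref{lem:local}, so $y+sb$ is at distance $s$ from the menu of $A$. If $q$ is as in~\eqref{eq:hold}, this menu contains $[y,q]$ by Lemma~\ref{lem:star}. Hence $\norm{sb-t(q-y)} \geq s$ for all $t \in [0,1]$, and the derivative at $t=0$ gives $J_b(q-y) \leq 0$.
\end{proof}

Holding is a local property, but it propagates along straight lines.

\begin{lemma}\label{lem:ray}
If $B$ holds $y$ against $A$ in direction $b$, and $t>0$ is such that the segment $[y,y+tb]$ avoids $c$, then $B$ holds $y+tb$ against $A$ in direction $b$.
\end{lemma}

\begin{proof}
Let $s=r(y)/2$ and $x=y+sb$. Every $y' \in [y,x]$ satisfies $r(y') \geq s$. By Lemma~\ref{lem:hold}(b), $y \in \Menu(B \mid A\at x,C\at c)$. By Lemma~\ref{lem:star} with $A$ and $B$ exchanged, this menu contains every $y' \in [y,x)$, and so $y' \in f(A\at x,B\at y',C\at c)$. By Lemma~\ref{lem:hold}(c), $B$ holds $y'$ in direction $b$. Since $r$ is bounded away from $0$ on $[y,y+tb]$, we reach $y+tb$ after finitely many such steps.
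\end{proof}

Finally, every point missing from the menu of $A$ gives $B$ some power, even if that point is far from the position of $B$.

\begin{lemma}\label{lem:hole}
Let $y \in V$ be arbitrary, $K=\Menu(A \mid B\at y,C\at c)$ and $z \notin K$. If $q \neq c$ is a nearest point of $K$ to $z$, then $B$ holds every point of $[q,z]$ against $A$ in direction $b=(z-q)/\norm{z-q}$.
\end{lemma}

\begin{proof}
Let $x=q+sb$ with $0<s<\min\{r(q),\norm{z-q}\}$. By (N2), $q \in f(A\at x,B\at y,C\at c)$. Thus $q \in \Menu(B \mid A\at x,C\at c)$, and so $q \in f(A\at x,B\at q,C\at c)$. By Lemma~\ref{lem:hold}(c), $B$ holds $q$ in direction $b$. The only point of $K$ on $[q,z]$ is $q$, so this segment avoids $c \in K$, and Lemma~\ref{lem:ray} applies.
\end{proof}

\subsection{Few holes overlap at infinity}\label{sec:few}

From now on, $y^*$ is a fixed unit vector. In this subsection, $C$ is a nonempty set of agents such that $S=N\setminus C$ has at least two members. We say that an agent $j \in S$ \emph{holds} a point in some direction if the block $\{j\}$ holds it against $S\setminus\{j\}$, with the remote block $C$ at the origin. For $j \in S$, define
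\[
K_j=\Menu(S\setminus\{j\} \mid \{j\}\at y^*,C\at 0) \qquad\text{and}\qquad \psi_j(z)=\delta(z,K_j).
\]
The \emph{hole} of $j$ is the complement of $K_j$. By Lemma~\ref{lem:menu}, $0 \in K_j$ and $\psi_j \leq \rho$ everywhere. For $z \notin K_j$, let $G_j(z)$ be the nonempty compact set of unit vectors $(z-q)/\norm{z-q}$, where $q$ ranges over the nearest points of $K_j$ to $z$.

The sets $K_j$ for different agents come from different profiles. The following lemma links them.

\begin{lemma}\label{lem:compatible}
Let $i,j \in S$ be distinct. Suppose that $j$ holds $z$ in direction $b$, and that $i$ holds $z-\varepsilon a$ in direction $a$ for all sufficiently small $\varepsilon>0$. Then $J_b(a) \geq 0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hold}(b), for small $\varepsilon$ there is a facility at $z-\varepsilon a$ when $i$ reports $z-\varepsilon a$, the rest of $S$ reports $z$, and $C$ reports $0$. Agent $j$ reports $z$ in this profile, so
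\[
z-\varepsilon a \in \Menu(S\setminus\{j\} \mid \{j\}\at z,C\at 0).
\]
Since $j$ holds $z$ in direction $b$, \eqref{eq:hold} gives $J_b(-\varepsilon a) \leq 0$.
\end{proof}

An \emph{escape ray} of agent $i$ is a ray $\{z+ta: t \geq 0\}$ such that $z \neq 0$, $J_z(a) \geq 0$, and $i$ holds $z$ in direction $a$. Once an escape ray is in the hole of another agent, it never leaves it.

\begin{lemma}\label{lem:escape}
Let $\{z+ta: t \geq 0\}$ be an escape ray of $i$, and let $j \in S\setminus\{i\}$ be such that $z \notin K_j$. Then $\psi_j(z+ta) \geq \psi_j(z)>0$ for all $t \geq 0$.
\end{lemma}

\begin{proof}
Write $z_t=z+ta$. The function $t \mapsto \norm{z_t}$ is convex and has nonnegative derivative at $0$. So $z_t \neq 0$ and $J_{z_t}(a) \geq 0$ for all $t \geq 0$, and by Lemma~\ref{lem:ray} agent $i$ holds every $z_t$ in direction $a$.

Let $t>0$ be such that $z_t \notin K_j$, and let $q$ be a nearest point of $K_j$ to $z_t$. If $q=0$, we have just seen that $J_{z_t-q}(a) \geq 0$. If $q \neq 0$, the same inequality follows from Lemmas~\ref{lem:hole} and~\ref{lem:compatible}. By (N3), the continuous function $t \mapsto \psi_j(z_t)$ has a nonnegative right derivative at every $t>0$ at which it is positive. Since it is positive at $0$, it is nondecreasing.
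\end{proof}

We now bound the number of holes that can stay together in this way. The idea is to go to a point that almost maximizes the product of the functions $\psi_j$, using a penalty term as in the variational principle of \citet{Ekeland74}. At such a point the directions held by the agents must balance, and Lemma~\ref{lem:compatible} then forces many of them to be orthogonal.

\begin{lemma}\label{lem:few}
Let $T \subseteq S$ and $\gamma>0$. Suppose that there are points $z_1,z_2,\ldots$ with $\norm{z_t} \to \infty$ and $\psi_j(z_t) \geq \gamma$ for all $j \in T$ and all $t$. Then $|T| \leq 3m$.
\end{lemma}

\begin{proof}
We may assume that $T \neq \varnothing$ and $z_t \neq 0$. Let $\eta_t=\norm{z_t}^{-1/2}$ and
\[
H_t(w)=e^{-\eta_t\norm{w-z_t}}\prod_{j \in T}\psi_j(w).
\]
Since $\psi_j \leq \rho$, the continuous function $H_t$ tends to $0$ at infinity, and so it has a maximizer $w_t$. From $H_t(w_t) \geq H_t(z_t) \geq \gamma^{|T|}$ we get
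\[
\psi_j(w_t) \geq \frac{\gamma^{|T|}}{\rho^{|T|-1}} \quad\text{for all } j \in T, \qquad\text{and}\qquad \norm{w_t-z_t} \leq |T|\ln(\rho/\gamma)\cdot\norm{z_t}^{1/2}.
\]
In particular, $\norm{w_t}>\rho$ for large $t$, and then the origin is not a nearest point of any $K_j$ to $w_t$. By Lemmas~\ref{lem:hole} and~\ref{lem:compatible}, $J_b(a) \geq 0$ whenever $a \in G_i(w_t)$ and $b \in G_j(w_t)$ for distinct $i,j \in T$. Also, since $w_t$ maximizes $\ln H_t$, fact (N3) gives
\[
\sum_{j \in T}\frac{1}{\psi_j(w_t)}\min_{b \in G_j(w_t)}J_b(v) \leq \eta_t\norm{v} \qquad\text{for every } v \in V.
\]
Pass to a subsequence along which, for every $j \in T$, the number $1/\psi_j(w_t)$ converges to some $\alpha_j \in (0,\infty)$, and $G_j(w_t)$ converges in the Hausdorff metric to a nonempty compact set $G_j$ of unit vectors. By continuity of $J$,
\begin{align}
J_b(a) &\geq 0 \qquad\text{for all distinct } i,j \in T,\ a \in G_i,\ b \in G_j, \label{eq:acute}\\
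\sum_{j \in T}\alpha_j\min_{b \in G_j}J_b(v) &\leq 0 \qquad\text{for all } v \in V. \label{eq:critical}
\end{align}

By~\eqref{eq:critical}, no vector $v$ strictly separates the zero functional from the compact convex set $\sum_{j \in T}\alpha_j\,\text{conv}\{J_b: b \in G_j\}$. Hence this set contains it: there are finite convex combinations $\varphi_j$ of the functionals $J_b$ with $b \in G_j$ such that $\sum_{j \in T}\alpha_j\varphi_j=0$. As all $\alpha_j$ are positive, every element of $L=\text{span}\{\varphi_j: j \in T\}$ is a nonnegative combination of the $\varphi_j$.

Choose $T_1 \subseteq T$ so that $\{\varphi_j: j \in T_1\}$ is a basis of $L$; then $|T_1| \leq m$. By Carath\'eodory's theorem for cones, $-\sum_{j \in T_1}\varphi_j$ is a nonnegative combination of $\{\varphi_j: j \in T_2\}$ for some $T_2 \subseteq T$ with $|T_2| \leq m$. Let $T_3=T\setminus(T_1 \cup T_2)$, and consider any $i \in T_3$ and $a \in G_i$. By~\eqref{eq:acute}, $\varphi_j(a) \geq 0$ for all $j \in T_1 \cup T_2$. So the numbers $\varphi_j(a)$ for $j \in T_1$ are nonnegative and their sum is nonpositive. They are therefore all zero, and every functional in $L$ vanishes at $a$.

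For each $j \in T_3$, pick $b_j \in G_j$ such that $J_{b_j}$ has positive weight in $\varphi_j$. For distinct $i,j \in T_3$ we have shown that $\varphi_j(b_i)=0$. All terms of this convex combination are nonnegative by~\eqref{eq:acute}, so $J_{b_j}(b_i)=0$. Since $J_{b_j}(b_j)=1$, the vectors $b_j$ for $j \in T_3$ are linearly independent. Thus $|T_3| \leq m$ and $|T| \leq 3m$.
\end{proof}

\subsection{Many holes overlap on an escape ray}\label{sec:many}

It remains to choose $C$. Let $r_0=1/(8\rho)$, which is the value of $r(0)$ when the remote block is at $y^*$. Consider a partition of $N$ into nonempty sets $A$, $C$ and $\{j\}$. We call the ordered triple $(A,C,j)$ \emph{exposed} if there is a unit vector $b$ such that
\begin{equation}\label{eq:exposed}
J_b(q) \leq 0 \quad\text{for every } q \in \Menu(A \mid \{j\}\at y^*,C\at 0) \text{ with } \norm{q} \leq r_0.
\end{equation}
Equivalently, $C$ holds the origin against $A$ in some direction, when $\{j\}$ is the remote block at $y^*$.

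\begin{lemma}\label{lem:count}
There is a set $C$ for which the triple $(N\setminus(C \cup \{j\}),C,j)$ is exposed for at least $n/4$ agents $j \notin C$.
\end{lemma}

\begin{proof}
We first show that at least one of the triples $(A,C,j)$ and $(C,A,j)$ is always exposed. We use Section~\ref{sec:local} with $\{j\}$ as the remote block at $y^*$. If $\Menu(C \mid \{j\}\at y^*,A\at 0)$ has no nonzero point of norm at most $r_0$, then $(C,A,j)$ is exposed. Otherwise, by Lemma~\ref{lem:star}, this menu contains a point $q \neq 0$ so small that $\norm{q} \leq r(q)$ and $\norm{q}<1$. Then $q \in f(A\at 0,C\at q,\{j\}\at y^*)$, and by Lemma~\ref{lem:hold}(c), $C$ holds $q$ against $A$ in direction $-q/\norm{q}$. By Lemma~\ref{lem:ray}, $C$ also holds the origin in this direction, and so $(A,C,j)$ is exposed.

There are $n(2^{n-1}-2)$ triples, so at least $n(2^{n-2}-1)$ of them are exposed. The set $C$ satisfies $1 \leq |C| \leq n-2$, so it takes $2^n-n-2 \leq 4(2^{n-2}-1)$ values. The lemma follows by averaging.
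\end{proof}

Fix such a set $C$, let $E$ be the corresponding set of at least $n/4$ agents, and use the notation of Section~\ref{sec:few} with $S=N\setminus C$. For $j \in E$, the menu in~\eqref{eq:exposed} is $K_j$, so the hole of $j$ contains an open half-ball at the origin. The next lemma is the only place where we need $m \geq 2$.

\begin{lemma}\label{lem:many}
There are a set $T \subseteq E$ with $|T| \geq n/8$, an agent $i \in T$, and an escape ray of $i$ whose starting point lies in the hole of every agent in $T$.
\end{lemma}

\begin{proof}
For $j \in E$, let $b_j$ be the unit vector given by~\eqref{eq:exposed}. Choose $v \in V$ with $J_{b_j}(v) \neq 0$ for all $j \in E$. After replacing $v$ by $-v$ if necessary, the set $T=\{j \in E: J_{b_j}(v)>0\}$ has at least $|E|/2 \geq n/8$ members. Let
\[
P=\{z: 0<\norm{z}<r_0\} \qquad\text{and}\qquad U=P\setminus\bigcup_{j \in T}K_j.
\]
The set $U$ is open, and it contains all small positive multiples of $v$. We need an escape ray of an agent in $T$ that starts in $U$.

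For $z \in U$ and $j \in T$, let $g_j(z)$ be the facility nearest to $z$ in $f(S\setminus\{j\}\at z,C\at 0,\{j\}\at y^*)$. It is a nearest point of $K_j$ to $z$. By Lemma~\ref{lem:local} with remote block $\{j\}$, we have $\norm{g_j(z)} \leq \norm{z}$. We distinguish two cases.

\paragraph{Case 1: $g_i(z) \neq 0$ for some $i \in T$ and $z \in U$.}
By Lemma~\ref{lem:hole}, now with remote block $C$, agent $i$ holds $z$ in the direction of $z-g_i(z)$. Since $J_z(z-g_i(z)) \geq \norm{z}-\norm{g_i(z)} \geq 0$, this gives an escape ray that starts at $z$.

\paragraph{Case 2: $g_j(z)=0$ for all $j \in T$ and $z \in U$.}
We first show that $U=P$. Let $z \in U$. By Lemma~\ref{lem:hold}(c) with remote block $\{j\}$, we have $J_z(q) \leq 0$ for all $j \in T$ and $q \in K_j \cap P$. Every $z' \in P$ with $\norm{z'-z}<\norm{z}$ satisfies $J_z(z') \geq \norm{z}-\norm{z'-z}>0$, and thus belongs to $U$. It follows that $U$ is closed in $P$. Since $U$ is also open and nonempty, and $P$ is connected for $m \geq 2$, we obtain $U=P$.

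So it suffices to fix any $i \in T$ and find an escape ray of $i$ that starts in $P$. For the rest of the proof, the remote block is $C$ at the origin. The set $K_i\setminus\{0\}$ contains $y^*$ and is closed, because $K_i$ is closed and disjoint from $P$. Let $q$ be a point of minimum norm in this set, so that $\norm{q} \geq r_0$, and let $e=q/\norm{q}$. Then $q$ is a nearest point of $K_i$ to $3q/4$. By Lemmas~\ref{lem:hole} and~\ref{lem:ray}, agent $i$ holds the point $y=(r_0/2)e$ in direction $-e$.

This direction leads straight to the origin, so we perturb it. Since $m \geq 2$, there is a point $x$ that is not a multiple of $e$ and satisfies $\norm{x-y} \leq r(y)$ and $J_e(x)<\norm{y}$. Let $g$ be the facility shared by $x$ and $y$ in $f(S\setminus\{i\}\at x,\{i\}\at y,C\at 0)$. By Lemma~\ref{lem:local}, $\norm{g-y} \leq r(y) \leq \norm{y}/8$, so $g \in P$. As $i$ holds $y$ in direction $-e$, we have
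\begin{equation}\label{eq:beyond}
J_e(g) \geq J_e(y)=\norm{y},
\end{equation}
and in particular $g \neq x$. By Lemma~\ref{lem:hole} applied to $\Menu(S\setminus\{i\} \mid \{i\}\at y,C\at 0)$, agent $i$ holds $g$ in direction $a=(x-g)/\norm{x-g}$.

We claim that the ray $\{g+ta: t \geq 0\}$ avoids the origin. Otherwise $a=-g/\norm{g}$. Then $x$ is a multiple of $g$, so $g$ is not a multiple of $e$, and (N1) and~\eqref{eq:beyond} give $\norm{g}>J_e(g) \geq \norm{y}$. On the other hand, $J_{x-g}=-J_g$, so~\eqref{eq:angle} gives $J_g(y-g) \geq 0$, and hence $\norm{y} \geq J_g(y) \geq \norm{g}$. This contradiction proves the claim.

Let $z$ be a point of minimum norm on this ray. Then $z \in P$ and $J_z(a) \geq 0$, and $i$ holds $z$ in direction $a$ by Lemma~\ref{lem:ray}. So $\{z+ta: t \geq 0\}$ is the required escape ray.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:two}
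Let $V$ be a regular normed space of dimension $m \geq 2$, and let $n \geq 24m+9$. There is no $\rho$ for which a strategyproof and $\rho$-bounded mechanism for two facilities and $n$ agents in $V$ exists.
\end{theorem}

\begin{proof}
Suppose that there is such a mechanism, and take $T$, $i$ and the escape ray given by Lemma~\ref{lem:many}. By Lemma~\ref{lem:escape}, the functions $\psi_j$ for $j \in T\setminus\{i\}$ are bounded away from zero on the entire ray. By Lemma~\ref{lem:few}, $|T|-1 \leq 3m$. Hence $n \leq 8|T| \leq 24m+8$, a contradiction.
\end{proof}

\section{More facilities and more general spaces}\label{sec:general}

We say that a metric space $(X,\delta)$ has the normed space $V$ as a \emph{tangent space} if there is a homeomorphism $\Phi$ from an open neighborhood of $0$ in $V$ onto an open subset of $X$ such that
\begin{equation}\label{eq:tangent}
\frac{\delta(\Phi(u),\Phi(v))}{\norm{u-v}} \to 1 \qquad\text{as } u,v \to 0 \text{ with } u \neq v.
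\end{equation}
This is a condition at the single point $\Phi(0)$. It holds for every subset of $V$ with nonempty interior, with $\Phi$ a translation. It also holds for every connected Riemannian manifold with its geodesic distance, with $V$ Euclidean and $\Phi$ the exponential map at a point.

Neither strategyproofness nor $\rho$-boundedness depends on the scale. We can therefore use up all but two facilities with agents at fixed positions, and zoom in on $\Phi(0)$. Since mechanisms need not be continuous, we take the limit along an ultrafilter.

\begin{lemma}\label{lem:transfer}
Let $X$ have a finite-dimensional space $V \neq \{0\}$ as a tangent space, and let $n>\ell \geq 2$. If there is a strategyproof and $\rho$-bounded mechanism $M$ for $\ell$ facilities and $n$ agents in $X$, then there is a strategyproof and $\rho$-bounded mechanism $f$ for two facilities and $n-\ell+2$ agents in $V$.
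\end{lemma}

\begin{proof}
Let $o=\Phi(0)$. Fix $\ell-2$ of the agents at distinct points of $X\setminus\{o\}$. Choose an open ball $O$ around $o$ that lies in the image of $\Phi$, is at positive distance from the fixed agents, and is so small that the ratio in~\eqref{eq:tangent} is at least $1/2$ on $\Phi^{-1}(O)$. Fix also a nonprincipal ultrafilter $\omega$ on the positive integers. Every sequence in a compact Hausdorff space has a unique limit along $\omega$, and this limit is unaffected by finitely many terms.

Let $\bx$ be a profile in $V$ of the remaining $n-\ell+2$ agents. For every large integer $t$, let $\bx^t$ be the profile in $X$ that consists of the fixed agents and the positions $\Phi(x_i/t)$. Given an outcome $W$ with at most two facilities in $V$, the set $\Phi(W/t)$ together with the positions of the fixed agents is an outcome for $\bx^t$. By~\eqref{eq:tangent},
\begin{equation}\label{eq:opt}
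\limsup_{t \to \infty}\, t\cdot\opt(\bx^t) \leq \opt(\bx).
\end{equation}
In particular, all individual costs in $M(\bx^t)$ tend to $0$. So, for large $t$, the fixed agents are served by $\ell-2$ distinct facilities outside $O$, and there are either one or two facilities inside $O$. Write these as $\Phi(w_1^t/t)$ and $\Phi(w_2^t/t)$, in any order and possibly with $w_1^t=w_2^t$. Take the limits of $w_1^t$ and $w_2^t$ along $\omega$ in the one-point compactification $V \cup \{\infty\}$, and let $f(\bx)$ be the set of those limits that lie in $V$.

For every $z \in V$, we have
\begin{equation}\label{eq:limit}
\lim_{\omega}\, t\cdot\delta\big(\Phi(z/t),M(\bx^t)\big)=\min_{w \in f(\bx)}\norm{z-w},
\end{equation}
where a minimum over the empty set is infinite. Indeed, by~\eqref{eq:tangent}, the rescaled distance to a facility with limit $w \in V$ tends to $\norm{z-w}$. By the choice of $O$, the rescaled distances to a facility with limit $\infty$ and to the facilities outside $O$ tend to infinity.

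Applying~\eqref{eq:limit} with $z=x_i$ and using~\eqref{eq:opt}, we see that $f(\bx)$ is nonempty and that $f$ is $\rho$-bounded. If two profiles $\bx$ and $\hat{\bx}$ differ only in the report of agent $i$, then so do $\bx^t$ and $\hat{\bx}^t$. Hence $\delta(\Phi(x_i/t),M(\bx^t)) \leq \delta(\Phi(x_i/t),M(\hat{\bx}^t))$ for all large $t$, and~\eqref{eq:limit} shows that $f$ is strategyproof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a metric space that has a regular normed space of dimension $m \geq 2$ as a tangent space. Consider any partition of the agents into districts, and any of the objectives Sum, Max, Sum-of-Max and Max-of-Sum.
\begin{itemize}
\item[(a)] If $\ell \geq 2$ and $n \geq \ell+24m+7$, then every deterministic strategyproof mechanism, distributed or not, has infinite distortion.
\item[(b)] If $\ell=1$, then there is a deterministic strategyproof distributed mechanism with finite distortion.
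\end{itemize}
\end{theorem}

\begin{proof}
For (a), a mechanism with finite distortion is $\rho$-bounded for some $\rho$. If it is also strategyproof, Lemma~\ref{lem:transfer} gives a strategyproof and $\rho$-bounded mechanism for two facilities and at least $24m+9$ agents in the tangent space. This contradicts Theorem~\ref{thm:two}.

Part (b) is the usual observation about dictatorships. Represent each district by the position of its first agent, and output the representative of the first district. This is strategyproof, and it is $2$-bounded because any two agents are within distance $2\cdot\opt(\bx)$ of each other.
\end{proof}

\section{Open problems}

Our proof needs a number of agents that is linear in the dimension. We do not know whether the impossibility already holds for $\ell+1$ agents, or whether it holds in infinite dimension. The proof also uses both smoothness and strict convexity, so it leaves out the $L_1$ and $L_\infty$ norms.

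It is natural to ask how the impossibility can be avoided. One option is to open more facilities than the benchmark. In Euclidean space, placing facilities at all $2^m$ corners of the smallest axis-parallel box that contains the agents applies the two-extremes rule in each coordinate. It is therefore strategyproof, and its Max cost is at most $2\sqrt{m}$ times the optimum for two facilities. Must the number of facilities grow with $m$? Another option is randomization. Our theorem does not decide whether a probability distribution over deterministic strategyproof mechanisms can have finite distortion in expectation. For mechanisms that are only strategyproof in expectation, it would be interesting to determine the distortion of the four objectives when the decision is distributed.

\end{document}
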